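\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\tT}{\widetilde T}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\begin{document}

\title[Markov shifts in every orbit equivalence class]{Inhomogeneous Markov shifts of every Krieger type and in every orbit equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct fully supported inhomogeneous Markov measures which agree with a prescribed stationary chain on the negative coordinates and for which the shift is a conservative nonsingular $K$-automorphism. On every mixing topological Markov shift with a countably infinite alphabet, all Krieger types occur. If the transition graph has arbitrarily long simple cycles, then every ergodic nonsingular transformation of a nonatomic space occurs, up to orbit equivalence. The last statement is false without the assumption on cycles.
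\end{abstract}

\maketitle

\section{Introduction}

A topological Markov shift (TMS) is the space of bi-infinite paths in a directed graph. Such spaces, with finitely or countably many states, serve as symbolic models in hyperbolic dynamics. Among the simplest non-invariant measures on them are the laws of Markov chains whose transition matrices depend on time, and one would like to know which nonsingular systems arise in this way.

Kosloff \cite{Ko1} built a Markov measure on a three state TMS for which the shift is nonsingular, conservative, ergodic and of type $\III_1$, and indicated how to treat other finite alphabets. His measure is fully supported and half stationary. He asked whether a given mixing TMS with a finite alphabet carries such measures of type $\II_\infty$ or $\III_\lambda$, $0\le\lambda<1$. Under the Doeblin condition, Avraham-Re'em \cite{AR} excluded these types for Kosloff's TMS and for two states; see also \cite{DL}. For infinite alphabets the closest results concern product measures on full shifts. Kosloff and Soo \cite{KS} obtained the types $\III_\lambda$, $0<\lambda<1$, and Berendschot and Vaes \cite{BV1} obtained all types. In \cite{BV2} Berendschot and Vaes realized every Poisson flow as an associated flow. They also showed that the associated flow of a conservative Bernoulli shift is infinitely divisible, so that product measures miss some orbit equivalence classes.

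This paper deals with Markov measures on a given mixing TMS, whose stationary half is an arbitrary prescribed fully supported chain. We prove three results.
\begin{itemize}
\item Type $\III_1$ always occurs, and if the alphabet is infinite then \emph{every Krieger type} occurs (Theorem \ref{thm:types}). This contains the existence theorem of \cite{Ko1}, and answers the analogue of Kosloff's question positively for every infinite alphabet.
\item If the graph has arbitrarily long simple cycles, then \emph{every ergodic nonsingular transformation} of a nonatomic space occurs up to orbit equivalence (Theorem \ref{thm:main}). Hence every ergodic flow is the associated flow of a Markov shift which is a $K$-automorphism. This is the main result.
\item The second statement does not extend to all infinite graphs (Theorem \ref{thm:no}). When finitely many states meet all cycles, the condition on simple cycles is necessary and sufficient (Corollary \ref{cor:iff}).
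\end{itemize}
We do not settle Kosloff's question for finite alphabets. However, on his TMS every orbit equivalence class appears once the transition probabilities may also depend on the length of the current run of the symbol $1$ (Corollary \ref{cor:finite}).

Conservativity will come from a separation of time scales, as in \cite{Ham,Ko1}. The use of the tail of the Maharam extension follows \cite{Ko2,DL}, and the description of flows by space-time harmonic functions follows \cite{CW}. Changing the weights of rare symbols, as we do in Section \ref{sec:types}, is the mechanism behind \cite{KS,BV1}.

Section \ref{sec:prelim} collects definitions and two lemmas on half stationary measures. Sections \ref{sec:types} and \ref{sec:main} contain the two constructions, and Section \ref{sec:no} the obstruction. We close with finite alphabets and an open question.

\section{Preliminary definitions}\label{sec:prelim}

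We write $a=e^{\pm\eps}b$ for $e^{-\eps}b\le a\le e^{\eps}b$. Intervals of times are intervals in $\ZZ$.

\subsection{Nonsingular ergodic theory}

A general reference is \cite{Aar}. Let $T$ be an invertible nonsingular transformation of a nonatomic standard probability space $(X,\mu)$, and put $(T^n)'=d\mu\circ T^n/d\mu$. It is conservative if and only if $\sum_{n\ge1}(T^n)'=\infty$ a.e. The \emph{Maharam extension}
\[
\tT(x,u)=(Tx,\,u-\log T'(x))
\]
preserves $d\mu\,e^u du$, and it is conservative if $T$ is. Translation of $u$ induces a flow on the space of ergodic components of $\tT$, the \emph{associated flow}. An ergodic $T$ is of type $\II_1$ or $\II_\infty$ if it has an equivalent invariant measure which is finite or, respectively, infinite and $\sigma$-finite. It is of one of these two types exactly when the flow is the translation flow on $\RR$. Otherwise $T$ is of type $\III_1$, $\III_\lambda$ or $\III_0$, according as the kernel of the flow is $\RR$, $\ZZ\log\lambda$ or $\{0\}$.

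By the theorems of Dye and Krieger \cite{Kri}, each of the types $\II_1$, $\II_\infty$ is a single orbit equivalence class. Two ergodic transformations of type $\III$ are orbit equivalent if and only if their associated flows are isomorphic, and every ergodic flow is an associated flow.

We also use a theorem of Dooley and Hamachi \cite{DH}: every ergodic transformation of type $\III$ is orbit equivalent to a \emph{Markov odometer}. This means the following. There is a Bratteli diagram, with one root and finitely many vertices and edges at each level, and there are numbers $p(\ee)>0$ which sum to $1$ over the edges $\ee$ leaving any vertex. The orbit relation is isomorphic to the tail relation on the space $\Omega$ of infinite paths $\alpha=(\alpha_1,\alpha_2,\dots)$ from the root, with the Markov measure defined by $p$. The associated flow is therefore the factor $\Phi_0:\Omega\times\RR\to\cY$ given by the $\sigma$-algebra
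\begin{equation}\label{eq:odometer}
\bigcap_k\sigma\Big((\alpha_j)_{j>k},\ u+\sum_{j\le k}\log p(\alpha_j)\Big).
\end{equation}

\subsection{Topological Markov shifts}

Let $S$ be a finite or countable set with at least two elements, and let $A$ be an irreducible aperiodic $\{0,1\}$-matrix on $S$. From now on
\[
X=\Sigma_A=\{x\in S^\ZZ:\ A(x_t,x_{t+1})=1\text{ for all }t\}
\]
is the corresponding mixing TMS and $(Tx)_t=x_{t+1}$. Paths are taken in the directed graph of $A$, and $|\gamma|$ is the number of steps of $\gamma$. A \emph{simple cycle} is a closed path with no repeated state other than its endpoints. The full shift on $\NN$, the renewal shift, and the nearest neighbour graph of $\ZZ^2$ with loops all have arbitrarily long simple cycles.

\subsection{Markov chains}

Let $R$ be any positive recurrent stochastic matrix with the same support as $A$. Let $\pi$ be its stationary distribution and $m$ the stationary Markov measure on $X$, which is mixing. The \emph{$R$-weight} $R(\gamma)$ of a path is the product of $R$ over its steps.

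A Markov measure $\mu$ on $X$, with transition matrices $P_t(a,b)=\mu(x_{t+1}=b\mid x_t=a)$, is \emph{based on $R$} if every $P_t$ has the same support as $A$, if $P_t=R$ for $t<0$, and if $x_t$ has law $\pi$ for $t\le0$. In the language of \cite{Ko1}, $\mu$ is fully supported and half stationary. Its density with respect to $m$ on $\cF_t=\sigma(x_j:j\le t)$ is
\[
Z_t(x)=\prod_{0\le j<t}\frac{P_j(x_j,x_{j+1})}{R(x_j,x_{j+1})}.
\]

\begin{lem}\label{lem:RN}
The limit $L_n(x)=\lim_{t\to\infty}Z_t(T^nx)/Z_{t+n}(x)$ exists $\mu$-a.e. If $L_1,L_{-1}>0$ a.e., then $T$ is nonsingular. If $T$ is nonsingular, then $(T^n)'=L_n$ for all $n\in\ZZ$.
\end{lem}

\begin{proof}
The quotient is the density of $\mu\circ T^n$ with respect to $\mu$ on $\cF_{t+n}$. It converges to the density of the absolutely continuous part of $\mu\circ T^n$. In particular, $L_n>0$ a.e.\ implies $\mu\ll\mu\circ T^n$.
\end{proof}

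Thus $T'$ depends only on $(x_j)_{j\ge0}$. So $T$ is a \emph{$K$-automorphism}, in the sense of \cite{ST,Ko1}, once it is nonsingular and $(x_j)_{j\ge0}$ has trivial tail. On $X\times\RR$ put
\[
U_t(x,u)=u+\log Z_t(x),\qquad \cG_t=\sigma\big((x_j)_{j\ge t},U_t\big),\qquad \cT=\bigcap_t\cG_t .
\]

\begin{lem}\label{lem:tail}
If $T$ is nonsingular and conservative, every $\tT$-invariant function is $\cT$-measurable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:RN}, $Z_t\cdot(T^t)'$ depends only on $(x_j)_{j\ge t}$. Hence $\tT^{-t}\cG_0=\cG_t$ for all $t\in\ZZ$. Fix a positive $\cG_0$-measurable probability density $g$. If $f$ is integrable and $\cG_{-k}$-measurable, $k\ge0$, Hopf's ratio ergodic theorem gives
\[
\frac{\sum_{j<n}f\circ\tT^j}{\sum_{j<n}g\circ\tT^j}\longrightarrow E_g\big(f/g\mid\text{invariant sets}\big).
\]
The limit is $\cG_{-k}$-measurable and invariant, hence $\cT$-measurable. Such functions $f$ are dense in $L^1$.
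\end{proof}

A \emph{test function} is a $\cT$-measurable $F$ with $|F|\le1$ which is $1$-Lipschitz in $u$. Convolution in $u$ shows that test functions generate $\cT$. For a test function set
\[
h_t(a,r)=E_\mu\big(F(x,r-\log Z_t(x))\mid x_t=a\big).
\]
Then $|h_t|\le1$ and $h_t$ is $1$-Lipschitz in $r$. By the Markov property and martingale convergence,
\begin{equation}\label{eq:mart}
h_t(x_t,U_t)=E_\mu\big(F(\cdot,u)\mid\cF_t\big)\longrightarrow F\quad\text{a.e.}
\end{equation}

\section{Markov shifts of every Krieger type}\label{sec:types}

\subsection{Windows}

For $z\in S$, let $\beta(n)$ be the probability that the $R$-chain started at $z$ needs at least $n$ steps to return. The reversed chain has the same return law. Put $\bar\beta(n)=\beta(1)+\dots+\beta(n)$. An interval of $\Lambda$ times contains a visit to $z$ with $m$-probability $\pi(z)\bar\beta(\Lambda)$. It contains exactly one visit with probability
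\begin{equation}\label{eq:one}
\pi(z)\sum_{t=1}^\Lambda\beta(t)\beta(\Lambda+1-t)\ge\pi(z)\beta(\Lambda)\bar\beta(\Lambda).
\end{equation}

\begin{lem}\label{lem:ballast}
Let $S$ be infinite, $0<\theta\le1$, $N\in\NN$ and $\eps>0$. There are $z\in S$ and a finite set $I\subset\ZZ$ such that both
\[
m(x_t\ne z\text{ for all }t\in I)\quad\text{and}\quad m(x_t\ne z\text{ for all }t\in I+[-N,N])
\]
equal $e^{\pm\eps}\theta$.
\end{lem}

\begin{proof}
Fix $\Lambda$ with $\theta^{2N/\Lambda}>e^{-\eps}$. Put $p=\pi(z)\bar\beta(\Lambda)$, $p'=\pi(z)\bar\beta(\Lambda+2N)$ and $r=\lceil p^{-1}\log(1/\theta)\rceil$. Since $\beta$ decreases, $p'\le(1+2N/\Lambda)p$. As $\pi(z)\to0$ we have $(1-p)^r\to\theta$ and $\liminf(1-p')^r\ge\theta^{1+2N/\Lambda}$. Choose $z$ with $\pi(z)$ small. By mixing, a union of $r$ intervals of length $\Lambda$, sufficiently far apart, will do.
\end{proof}

A \emph{window} is a function $\phi(x)=\#\{t\in I:x_t=z\}\cdot\log\lambda$ with $I$ finite and $0<\lambda<1$. Let $m_\phi$ be the probability measure proportional to $e^\phi m$. We say that $\phi$ is \emph{$(N,\eps)$-stable} if
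\[
m_\phi\big(|\phi\circ T^n-\phi|\le\eps\text{ for all }|n|\le N\big)>1-\eps .
\]
We say that $\phi$ \emph{$\eps$-absorbs} $d\in\RR$ if $|\int (f(\phi+d)-f(\phi))\,dm_\phi|\le\eps$ for every $1$-Lipschitz $f$ with $|f|\le1$. Neither property changes when $I$ is translated.

\begin{lem}\label{lem:window}
Given $N$ and $\eps$, there is an $(N,\eps)$-stable window of each of the following kinds.
\begin{itemize}
\item[(a)] If $S$ is infinite and $0<\lambda<1$ is given: $\phi$ has values in $\ZZ\log\lambda$ and $\eps$-absorbs $\log\lambda$.
\item[(b)] If $S$ is infinite: $m_\phi(\phi=0)>1-\eps$ and $m(\phi=0)\le3/4$.
\item[(c)] If $S$ is finite and $d\in\RR$ is given: $\phi$ $\eps$-absorbs $d$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take $z$ with $\pi(z)$ small. Let $\Lambda_0$ be maximal with $\pi(z)\bar\beta(\Lambda_0)\le1/2$, and let $\Lambda$ maximize $n^2\beta(n)$ on $[1,\Lambda_0]$. Then
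\[
\bar\beta(\Lambda_0)\le\bar\beta(\Lambda)+\Lambda^2\beta(\Lambda)\sum_{n>\Lambda}n^{-2}\le2\bar\beta(\Lambda).
\]
Thus $\Lambda\ge\bar\beta(\Lambda)\to\infty$ as $\pi(z)\to0$, and we may assume $\Lambda\ge2N$. Let $Y$ count the visits to $z$ in $[1,\Lambda]$, let $m'=m_{Y\log\lambda}$, and let $p=m'(Y=1)>0$. Since $m(Y=0)\ge1/2$, also $m'(Y=0)\ge p$.

Suppose that $x_t=z$ with $-N<t\le N$, and that $Y=k$. Then one of the next $k+N+1$ return times is at least $\Lambda/(2(k+N+1))$. By the choice of $\Lambda$,
\[
m(x_t=z,\ Y=k)\le4(k+N+1)^3\pi(z)\beta(\Lambda).
\]
By time reversal the same holds for $\Lambda-N<t\le\Lambda+N$. Multiply by $\lambda^k$, sum, and compare with \eqref{eq:one}. The $m'$-probability of a visit to $z$ at one of these $4N$ times is at most $Cp/\bar\beta(\Lambda)$, where $C=C(\lambda,N)$.

Let $I$ consist of $r=\lceil M/p\rceil$ translates of $[1,\Lambda]$. As the gaps grow, the $r$ blocks, with their $N$-neighbourhoods, become independent under $m_\phi$, each with the law given by $m'$. The $m'$-law of $Y$ dominates $p(\delta_0+\delta_1)$. So the limiting law of the total count is a mixture of translates of $\mathrm{Bin}(k,1/2)$, where $k$ has law $\mathrm{Bin}(r,2p)$, with mean at least $2M$. This gives absorption for a large $M$ depending only on $\eps$. Stability holds once $C(M+1)/\bar\beta(\Lambda)<\eps$, which is true when $\pi(z)$ is small.

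(b) Use Lemma \ref{lem:ballast} with $\theta=1/2$ and a sufficiently small error, and let $\lambda\to0$. Then $m_\phi$ tends to $m(\,\cdot\mid\phi=0)$ in total variation.

(c) Take any $z$, $I=[1,\Lambda]$ and $\log\lambda=-s/\sqrt\Lambda$. Then $|\phi\circ T^n-\phi|\le s|n|/\sqrt\Lambda$. By aperiodicity the return time to $z$ is not constant. By the central limit theorem for finite chains, $\phi-\int\phi\,dm$ tends in $m$-law to a normal variable of variance $cs^2$ with $c>0$, and its exponential moments stay bounded. Hence its $m_\phi$-law tends to a normal law with the same variance. Choose $s$ large and then $\Lambda$ large.
\end{proof}

\subsection{The construction}

Put $t_0=N_0=0$. Suppose that the windows $\phi_1,\dots,\phi_{k-1}$ and the density $Z_{t_{k-1}}$ have been chosen.

\textbf{Choice of $\phi_k$.} Take an integer $N_k>N_{k-1}$ with
\begin{equation}\label{eq:Nk}
N_k\ge k\exp\Big(2\sum_{j<k}\|\phi_j\|_\infty\Big).
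\end{equation}
Let $\phi_k$ be an $(N_k,2^{-k})$-stable window from Lemma \ref{lem:window}. Its kind will depend on the desired type. Its set of times $I_k$ will be placed to the right of $t_{k-1}+N_k$. Put $t_k=\max I_k+N_k$ and
\[
c_k=\int e^{\phi_k}dm,\qquad c_k(a)=E_m(e^{\phi_k}\mid x_{t_{k-1}}=a),\qquad f_k=\frac{e^{\phi_k}}{c_k(x_{t_{k-1}})},\qquad Z_{t_k}=Z_{t_{k-1}}f_k .
\]
Since $e^{\phi_k}$ is a product of positive functions of single coordinates, this defines $\mu$ on $\cF_{t_k}$ as a Markov measure based on $R$. Note that $|\log f_k|\le\|\phi_k\|_\infty$, and that $Z_t=Z_{t_k}$ for $t_k-N_k\le t\le t_k$.

\textbf{Choice of the position of $I_k$.} The bound on $Z_{t_k}$ does not depend on this position. So there is a finite $S_k\subset S$ such that, wherever $I_k$ is placed,
\begin{equation}\label{eq:tight}
\mu\big(x_t\in S_k\text{ whenever }|t-t_{k-1}|\le N_k\big)>1-2^{-k}.
\end{equation}
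Since $R^n(a,\cdot)\to\pi$ in total variation, we can move $I_k$ so far to the right that the following holds for every $a\in S_k$:
\begin{itemize}
\item[($*$)] $c_k(a)=e^{\pm2^{-k}}c_k$, and the $\mu$-law of the coordinates in $[\min I_k-N_k,t_k]$, given $x_{t_{k-1}}=a$, is within $2^{-k}$ in total variation of their $m_{\phi_k}$-law.
\end{itemize}

\subsection{Statement of the theorem and its proof}

\begin{thm}\label{thm:types}
Let $\Sigma_A$ be a mixing TMS and $R$ a positive recurrent stochastic matrix with the same support as $A$. There is a Markov measure based on $R$ for which the shift is a nonsingular, conservative, ergodic $K$-automorphism of type $\III_1$. If $S$ is infinite, the same is true for each of the types $\II_1$, $\II_\infty$ and $\III_\lambda$, $0\le\lambda\le1$.
\end{thm}

\begin{proof}
For type $\II_1$ take $\mu=m$. In the other cases use the measure just constructed.

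\textbf{Nonsingularity and conservativity.} Use stability, \eqref{eq:tight}, ($*$) and the Borel--Cantelli lemma. For a.e.\ $x$ and all large $k$,
\[
|\log f_k(T^nx)-\log f_k(x)|\le3\cdot2^{-k}\qquad(|n|\le N_k).
\]
Hence $L_n=\prod_k(f_k\circ T^n/f_k)>0$, and $T$ is nonsingular. For large $k$ and $1\le n\le N_k$, the same estimate and \eqref{eq:Nk} give $L_n(x)\ge e^{-3}k/N_k$. So $\sum_nL_n=\infty$, and $T$ is conservative. We also have
\begin{equation}\label{eq:U}
U_{t_k}\circ\tT-U_{t_k}\longrightarrow0\quad\text{a.e.}
\end{equation}

\textbf{The $K$ property.} For a test function $F$ put
\[
\bar h_k(r)=\int h_{t_k}(x_{t_k},\,r+\phi_k-\log c_k)\,dm_{\phi_k}.
\]
By \eqref{eq:mart} and ($*$),
\begin{equation}\label{eq:forget}
h_{t_{k-1}}(a,r)=\bar h_k(r)+O(2^{-k})\qquad(a\in S_k,\ r\in\RR).
\end{equation}
Thus $F=\lim_k\bar h_{k+1}(U_{t_k})$, and $F$ is $\tT$-invariant by \eqref{eq:U}. In view of Lemma \ref{lem:tail}, $\cT$ is exactly the invariant $\sigma$-algebra of $\tT$. If $F$ does not depend on $u$, then each $\bar h_k$ is constant, and so is $F$. Hence $T$ is an ergodic $K$-automorphism.

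\textbf{The type.} Suppose that $\phi_k$ $2^{-k}$-absorbs $d_k$. By \eqref{eq:tight}, ($*$) and \eqref{eq:forget},
\[
\bar h_k(r)=\int\bar h_{k+1}(r+\phi_k-\log c_k)\,dm_{\phi_k}+O(2^{-k}).
\]
Therefore $\bar h_k(r+d_k)-\bar h_k(r)\to0$ uniformly in $r$. Conditioning on $\cF_t$ gives $h_t(a,r+d_k)\to h_t(a,r)$ for fixed $t,a,r$. It follows that
\begin{equation}\label{eq:rigid}
F(x,u+d_k)\longrightarrow F(x,u)\quad\text{weak}^*\text{ for every test function }F.
\end{equation}
Next, by \eqref{eq:tight} and ($*$),
\begin{equation}\label{eq:sum}
V_k:=U_{t_k}+\sum_{j\le k}\log c_j=u+\sum_{j\le k}\phi_j(x)+(\text{an a.e.\ convergent sequence of functions of }x).
\end{equation}
If $\vartheta\phi_k\in2\pi\ZZ$ for all large $k$, then $\lim_k e^{i\vartheta V_k}$ is an eigenfunction of the associated flow with frequency $\vartheta$. We now choose the windows.

For $\III_1$, use (a) or (c), with $d_k$ alternately $-\log2$ and $-\log3$. By \eqref{eq:rigid} the kernel of the flow contains both numbers. It is closed, so it equals $\RR$.

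For $\III_\lambda$ with $0<\lambda<1$, use (a) with this $\lambda$. The kernel contains $\log\lambda$ and there is an eigenfunction of frequency $2\pi/\log\lambda$. So the kernel is $\ZZ\log\lambda$.

For $\III_0$, use (a) with $\log\lambda=-2^k$ at stage $k$. All frequencies $2\pi/2^j$ occur, so the kernel is trivial. Since $d_k\to-\infty$, \eqref{eq:rigid} excludes the translation flow on $\RR$.

For $\II_\infty$, use (b). Then $\phi_k=0$ for all large $k$, $\mu$-a.e. By \eqref{eq:sum} and \eqref{eq:U}, $V_k$ converges to a $\tT$-invariant function $u+\psi(x)$. Thus $e^{-\psi}\mu$ is an ergodic invariant measure. If it were finite it would be a multiple of $m$, because $\mu$-a.e.\ backward orbit visits cylinders with the frequencies given by $m$. But $m$ is not equivalent to $\mu$, since $m(\phi_k=0\text{ for all large }k)\le3/4$.
\end{proof}

\section{Markov shifts in every orbit equivalence class}\label{sec:main}

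In this section the graph has arbitrarily long simple cycles. In particular $S$ is infinite.

\subsection{Idea of the construction}

We want the chain to simulate a given Markov odometer, so it must remember the current vertex of the Bratteli diagram. On the other hand, recurrence forces it to return again and again to the same states. We therefore store the vertex in the \emph{time} of the return.

Each vertex $v$ receives a region of space-time, its \emph{yard}, in which the chain behaves almost like the stationary one. Each edge $v\to w$ receives a long path, and the chain travels from the yard of $v$ to the yard of $w$ along one of many time translates of this path. Having many translates makes the shift nonsingular. Long simple cycles allow the journeys to avoid each other and the yards, so that no information is lost. Finally, we arrange that all histories leading to a given vertex have nearly the same $m$-measure. The density $Z_t$ then reproduces the cocycle of the odometer.

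\subsection{Three lemmas on paths}

Call a path \emph{$L$-simple} if any $L+1$ consecutive states on it are distinct. An \emph{$L$-route} from a simple cycle $C$ is an $L$-simple path $(\xi_i)_{i\ge0}$ with $\xi_0\in C$ and $\xi_1,\dots,\xi_L\notin C$, which eventually runs round a simple cycle. That cycle is necessarily longer than $L$. Let $S\cup\{\infty\}$ be the one point compactification of $S$, and put $\pi(\infty)=0$.

\begin{lem}\label{lem:route}
For every simple cycle $C$ there are $L$-routes $\xi^L$ from $C$ which converge coordinatewise, as $L\to\infty$, to a sequence $\omega$ of the following form: either an infinite path of distinct states, or a finite path of distinct states followed by $\infty,\infty,\dots$.
\end{lem}

\begin{proof}
Take a simple cycle $C'$ longer than $(L+1)|C|$. If it meets $C$, then some state of $C$ is followed on $C'$ by $L$ states outside $C$. Start there and run round $C'$. Otherwise follow a shortest path from $C$ to $C'$ and then run round $C'$. Thus $L$-routes exist.

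Let $\cK$ be the intersection over $L$ of the closures of the sets of $L$-routes. It is compact and nonempty, and the finite entries of each of its elements are distinct. Suppose that $\omega\in\cK$ has its first infinite entry at index $n$, and that $Q=\{\omega_k:k>n\}\cap S$ is nonempty. Choose an $L$-route $\xi^\circ$ which agrees with $\omega$ before $n$ and visits $Q$ within $L$ steps. Let $\xi^\circ_i=\omega_k$ be its first visit to $Q$, so that $i\ge n$.

For routes $\xi^L\to\omega$ consider the paths $\xi^\circ_0\cdots\xi^\circ_{i-1}\xi^L_k\xi^L_{k+1}\cdots$. The states $\xi_0^\circ,\dots,\xi^\circ_{i-1}$ are distinct and lie outside $Q$. So for each $L'$ these paths are $L'$-routes when $L$ is large. Their limit lies in $\cK$, agrees with $\omega$ before $n$, and is finite at $n$. Repeat this operation. Either it stops at a sequence of the required form, or it converges to an element of $\cK$ with no infinite entry.
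\end{proof}

The next two lemmas provide places at which to enter and to leave a yard.

\begin{lem}\label{lem:arrive}
Given $\Delta\in\NN$ and $\eps>0$, there is $L(\Delta,\eps)\ge\Delta$ with the following property. For every simple cycle $C$ longer than $L(\Delta,\eps)$ there are a $\Delta$-simple path $\eta=(\eta_i)_{i\le0}$, which runs round $C$ for all sufficiently negative $i$, and an integer $\kappa\ge0$, such that
\[
q(\kappa+2\Delta)\ge e^{-\eps}q(\kappa)>0 .
\]
Here $q(t)=m(x_1,\dots,x_t\notin B\mid x_0=\eta_0)$ and $B=\{\eta_{-\Delta},\dots,\eta_{-1}\}$.
\end{lem}

\begin{proof}
Fix a state $a$. By recurrence there is a finite strongly connected set $K\ni a$ such that the probability $\rho$ of returning to $a$ without leaving $K$ satisfies $\rho^{2\Delta}>e^{-\eps}$. Put $L(\Delta,\eps)=(\Delta+1)|K|$.

If $C$ meets $K$, let $\eta$ run round $C$ and end at a state of $K$ which is preceded by $\Delta$ states outside $K$. Otherwise let $\eta$ run round $C$ and finish with a shortest path from $C$ to $K$. In both cases $\eta_0\in K$ and $B\cap K=\emptyset$. So $q(t)\ge c\rho^t$ for some $c>0$, and the inequality $q(t+2\Delta)<e^{-\eps}q(t)$ cannot hold for all $t$.
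\end{proof}

\begin{lem}\label{lem:depart}
Let $\omega$ be as in Lemma \ref{lem:route}, $\Delta'\in\NN$ and $\eps>0$. There are $i,\kappa'\ge0$ with $\omega_i\ne\infty$ such that
\[
q'(\kappa'+2\Delta')\ge e^{-\eps}q'(\kappa')\qquad\text{and}\qquad q'(\kappa')\ge\pi(\omega_0)R(\omega_0\cdots\omega_i).
\]
Here $q'(t)=m(x_0=\omega_i;\ x_{-1},\dots,x_{-t}\notin B')$ and $B'=\{\omega_{i+1},\dots,\omega_{i+\Delta'}\}\cap S$.
\end{lem}

\begin{proof}
The second inequality holds whenever $\kappa'\le i$, since the event then contains the cylinder $x_{-i}\cdots x_0=\omega_0\cdots\omega_i$. If $\omega$ has a last finite entry $\omega_i$, take this $i$ and $\kappa'=0$.

Otherwise, suppose that the first inequality fails for all $i$ and all $\kappa'\le i$. Then for $t\le i$ the reversed chain started at $\omega_i$ avoids $\{\omega_{i+1},\dots,\omega_{i+\Delta'}\}$ for $t$ steps with probability at most $\delta_t=e^{-\eps\lfloor t/(2\Delta')\rfloor}$. Let $c=\sum_{t\ge0}\delta_t$, and choose $i_0$ with $\sum_{i\ge i_0}\delta_i\le1/2$.

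Start the reversed chain at $\omega_{i_0}$. From the current state $\omega_i$, wait for the first visit to one of the next $\Delta'$ states of $\omega$, and repeat from there. Give up if a wait begun at $\omega_i$ is not over after $i$ steps. The indices increase strictly, so we ever give up with probability at most $1/2$. Each wait has mean at most $c$. By Markov's inequality, with probability at least $1/4$ the chain visits $n$ distinct states by time $4cn$. However, the expected number of distinct states visited by time $t$ is at most
\[
\sum_{a\in S}\min\big(1,(t+1)\pi(a)/\pi(\omega_{i_0})\big)=o(t).
\]
This is a contradiction.
\end{proof}

\subsection{The construction}

Fix a Markov odometer of type $\III$. Number its vertices $0,1,2,\dots$ level by level, and add an auxiliary edge $\ee_0$ ending at the root $0$.

A \emph{point} is a pair $(t,a)$ with $t\ge0$ and $a\in S$. To each vertex $v$ we shall attach a finite interval $J_v$, a \emph{yard} $\Gamma_v\subset J_v\times S$, states $b_v,b_v'$, an integer $N_v$ and a number $g(v)>0$. They will satisfy $0<J_0<J_1<\cdots$ and $1=N_{-1}<N_0<N_1<\cdots$.

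To each edge $\ee$ we shall attach a path $\gamma_\ee$ with $|\gamma_\ee|\ge2$ and a finite interval $I_\ee$. The \emph{lines} of $\ee$ are the sequences of points
\[
(\tau+i,\gamma_\ee(i))_{0\le i\le|\gamma_\ee|},\qquad\tau\in I_\ee .
\]
The edge $\ee_0$ has a single line, which starts at a point $(0,o)$. The \emph{arrival times} at $v$ are the end times of the lines of the edges entering $v$. The \emph{departure times} are the starting times of the lines of the edges leaving $v$.

A path indexed by an interval of times is \emph{legal} if each of its steps is a step of a line or joins two points of the same yard. A \emph{crossing} of $\Gamma_v$ is a path $(y_t)_{\tau\le t\le\tau'}$ from $b_v$ to $b'_v$ with all $(t,y_t)\in\Gamma_v$, where $\tau$ is an arrival time and $\tau'$ is a departure time. A crossing is \emph{good} if it has the following two properties.
\begin{itemize}
\item[(G1)] If $|n|\le N_{v-1}$ and $\tau-n,\tau'-n\in J_v$, then all the points $(t-n,y_t)$ lie in $\Gamma_v$.
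\item[(G2)] For every path $\alpha$ in the diagram from the root to $v$ there is $n$ with $\tau\le n\le N_v<\tau'$ such that $(y_{t+n})_{0\le t\le\tau'-n}$ is legal, starts at $(0,o)$, uses a line of $\ee_0$ and a line of each edge of $\alpha$, and ends in $\Gamma_v$.
\end{itemize}

\begin{prop}\label{prop:net}
These objects can be chosen so that the following hold.
\begin{itemize}
\item[(A)] The lines of an edge leaving $v$ start in $\Gamma_v$ at the state $b'_v$, and there are at least $2^vN_v$ of them. The lines of an edge entering $v$ end in $\Gamma_v$ at the state $b_v$. All arrival times at $v$ precede all departure times. No interior point of a line lies on another line or in a yard.
\item[(B)] Let $\tau$ be an arrival time at $v$, let $\ee:v\to w$ be an edge, and let $\tau'\in I_\ee$. The total $R$-weight of the crossings from $\tau$ to $\tau'$, and that of the good ones, both equal
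\[
e^{\pm2^{-v}}\,\frac{g(w)}{g(v)\,|I_\ee|\,R(\gamma_\ee)} .
\]
\end{itemize}
\end{prop}

\begin{proof}
We lay a single infinite path $(\Xi_j)_{j\ge0}$, the \emph{main track}, with a finite \emph{spur} for each vertex. The path of an edge $v\to w$ begins on the main track, follows it up to the spur of $w$, and then follows that spur. Each line has a \emph{delay} $\sigma\ge0$: while on the main track, it is at $\Xi_{t-\sigma}$ at time $t$. Different lines have different delays.

Before step $v$, the data of the earlier vertices are fixed. So are the starting points of the lines of $\ee_0$ and of the edges leaving these vertices. Their delays lie in $[0,\Delta]$, where $\Delta\ge N_{v-1}$. Put $\eps=2^{-v}/10$. The main track provisionally ends by running forever round a simple cycle $C$ longer than $L(\Delta,\eps)$. With the unfinished lines continued along this provisional track, the disjointness in (A) holds. To begin, take $\Delta=1$, let $\Xi$ run round a sufficiently long simple cycle, put $o=\Xi_0$, and give the line of $\ee_0$ delay $0$.

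\textbf{Choice of the spur.} Take $\eta,B,q,\kappa$ from Lemma \ref{lem:arrive} and $\xi^L,\omega$ from Lemma \ref{lem:route}. Put $b=b_v=\eta_0$. Choose $j$, larger than all times and indices used so far, such that $\Xi_{j-\Delta},\dots,\Xi_j$ are consecutive states of $C$ and $\Xi_j=\omega_0$. Beyond $j$ we shall replace the main track by $\Xi_{j+i}=\xi^L_i$, where $L$ is chosen at the end of the step.

Choose $n_0\ge1$ so that $\omega_i$ does not lie on $\eta$ for $i\ge n_0$. The spur $\zeta$ branches off at $\Xi_j$. It is a final segment of $\eta$, beginning at $\omega_0$ while $\eta$ is still running round $C$. We take it so long that it stays on $C$ for its first $n_0+\Delta$ steps and
\begin{equation}\label{eq:laps}
(2\Delta+1)(\Delta+1)\sum_{i\ge|\zeta|-\Delta}\pi(\omega_i)\le(e^{-\eps}-e^{-2\eps})\,\pi(b)q(\kappa).
\end{equation}
The lines entering $v$ are now complete. They arrive during $[t_0,t_0+\Delta]$, where $t_0=j+|\zeta|$. Put
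\[
g(v)=R(\Xi_0\cdots\Xi_j)\,R(\zeta),\qquad D_t=\{\omega_i:\ t-j-\Delta\le i\le t-j\}\cap S\quad(t\ge t_0).
\]
The set $D_t$ records the possible positions of the old lines which stay on the main track, in the limit $L\to\infty$.

\textbf{Choice of $N_v$.} For $\tau\in[t_0,t_0+\Delta]$ let $E_\tau$ be the event that
\begin{itemize}
\item $x_\tau=b$, and $x_t\notin B$ for $\tau\le t\le\tau+\kappa+2\Delta$;
\item $x_t\notin D_{t'}$ whenever $t\ge\tau$, $t'\ge t_0$ and $|t-t'|\le\Delta$.
\end{itemize}
By Lemma \ref{lem:arrive}, \eqref{eq:laps} and a union bound, $m(E_\tau)\ge e^{-2\eps}\pi(b)q(\kappa)$.

For each of the finitely many paths $\alpha$ from the root to $v$, fix a legal path from $(0,o)$ along $\alpha$, ending on arrival at $v$ at some time $\tau_\alpha$. Let $E^\alpha$ be the intersection of the corresponding cylinder with $E_{\tau_\alpha}$. By the Markov property $m(E^\alpha)>0$. Since $m$ is ergodic, there is $N_v>N_{v-1}$ such that, for every $\tau\in[t_0,t_0+\Delta]$, the event
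\[
E'_\tau=E_\tau\cap\bigcap_\alpha\ \bigcup_{t_0+\Delta\le n\le N_v}T^{-n}E^\alpha
\]
has measure at least $e^{-3\eps}\pi(b)q(\kappa)$.

\textbf{Choice of the new lines.} Take an integer
\[
W\ge\max\Big(2^vN_v,\ \frac1{\pi(\omega_0)\,q(\kappa)\,R(\zeta)}\Big).
\]
Let $\Delta'$ be $W$ times the number of edges leaving $v$. Take $i,\kappa',B',q'$ from Lemma \ref{lem:depart}, and put $b'=b'_v=\omega_i$. Define
\[
G=\frac{R(\omega_0\cdots\omega_i)}{W\,R(\zeta)},\qquad\theta=\frac{G}{q(\kappa)\,q'(\kappa')} .
\]
The second inequality of Lemma \ref{lem:depart} and the choice of $W$ give $\theta\le1$. Take $z$ and $I$ from Lemma \ref{lem:ballast}, applied to $\theta,N_v,\eps$.

Let $t_1$ be large, and then let $t_2$ be much larger. Divide $[t_2,t_2+\Delta')$ into intervals $I_\ee$ of length $W$, one for each edge leaving $v$. The new lines start at these times from $\Xi_{j+i}=b'$. Their delays are distinct and exceed $\Delta$. All delays are now at most $\Delta^+=t_2+\Delta'$, and $\Delta^+\ge N_v$.

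\textbf{Choice of the yard.} Put $J_v=[t_0,t_2+\Delta')$. Provisionally, let $\Gamma_v$ be obtained from $J_v\times S$ by forbidding
\begin{itemize}
\item the states of $D_t$ at each time $t$;
\item the states of $B$ at times $t\le t_0+\Delta+\kappa$;
\item the state $z$ at times $t\in t_1+I$;
\item the states of $B'$ at times $t\ge t_2-\kappa'$.
\end{itemize}
Fix an arrival time $\tau$ and a departure time $\tau'$. If $x|_{[\tau,\tau']}$ is a crossing, then $x$ belongs to the three events
\begin{gather*}
\{x_\tau=b,\ x_t\notin B\text{ on }[\tau,\tau+\kappa]\},\qquad\{x_t\ne z\text{ on }t_1+I\},\\
\{x_{\tau'}=b',\ x_t\notin B'\text{ on }[\tau'-\kappa',\tau']\}.
\end{gather*}
The product of their measures is at most $e^\eps\pi(b)G$.

Conversely, suppose that $x$ belongs to the three events
\begin{gather*}
E'_\tau,\qquad\{x_t\ne z\text{ on }t_1+I+[-N_v,N_v]\},\\
\{x_{\tau'}=b',\ x_t\notin B'\text{ on }[\tau'-\kappa'-2\Delta',\tau']\}.
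\end{gather*}
Then $x|_{[\tau,\tau']}$ is a good crossing. Indeed, since $N_v\le\Delta'$, the last two events ensure that its shifts by $|n|\le N_v$ respect the restrictions on $z$ and $B'$. The restrictions on $B$ and $D_t$ are respected in (G1) because $x\in E_\tau$ and $N_{v-1}\le\Delta$. They are respected in (G2) because $T^nx\in E^\alpha$. The product of the measures of these three events is at least $e^{-5\eps}\pi(b)G$.

There are finitely many pairs $(\tau,\tau'-t_2)$. By mixing, applied first to $t_1$ and then to $t_2$, we may assume that each triple intersection has measure $e^{\pm2\eps}$ times the product. Divide by $\pi(b)$. The crossings have total $R$-weight at most $e^{3\eps}G$, and the good ones have total $R$-weight at least $e^{-7\eps}G$.

\textbf{Choice of $L$.} Replace $\omega$ by $\xi^L$ in the definitions of $D_t$, $t\in J_v$, and of $B'$. This gives the final yard $\Gamma_v$. For large $L$ the change only forbids a bounded number of additional states, whose $\pi$-measure tends to $0$. So the upper bound persists. Discarding the crossings which visit an additional state, we see that the good ones still weigh at least $e^{-8\eps}G$ when $L$ is large.

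We also take $L\ge L(\Delta^+,\eps/2)$, and so large that $\xi^L$ begins with $\omega_0\cdots\omega_i$ and that $\xi^L_k$ does not lie on $\eta$ for $n_0\le k\le|\zeta|+\Delta$. The next step uses $\Delta^+$ and the final cycle of $\xi^L$.

\textbf{Verification of (A).} The endpoints of lines lie in the yard because crossings exist. An interior point with time $t\in J_v$ is forbidden. Its state is in $B$ if the line is entering $v$, in $B'$ if the line is leaving $v$, and in $D_t$ otherwise.

Compare two lines at the same time. If one of them is new, both are on $\xi^L$, at different indices at most $\Delta^+\le L$ apart, so their states differ. Two old lines are at different indices at most $\Delta$ apart. The path $\Xi_{j-\Delta}\cdots\Xi_j$ remains $\Delta$-simple when continued by $\xi^L$, and also when continued by $\zeta$. Together with the induction hypothesis, this leaves only the case where one line is at $\xi^L_k$ and the other at $\zeta_{k'}$, with $k,k'\ge1$ and $|k-k'|\le\Delta$. If $k<n_0$, then $\zeta_{k'}\in C$ and $\xi^L_k\notin C$. If $k\ge n_0$, then $\xi^L_k$ does not lie on $\eta$.

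\textbf{Verification of (B).} For $\ee:v\to w$, the path $\gamma_\ee$ starts at $\Xi_{j+i}$ and ends with the spur of $w$. Hence, whatever is chosen in later steps,
\[
R(\gamma_\ee)=\frac{g(w)}{R(\Xi_0\cdots\Xi_{j+i})}=\frac{g(w)\,R(\zeta)}{g(v)\,R(\omega_0\cdots\omega_i)}=\frac{g(w)}{g(v)\,W\,G}.
\]
So the fraction in (B) equals $G$.
\end{proof}

\textbf{Choice of the transition matrices.} Give a legal step from $(t,a)$ to $(t+1,b)$ the weight $Q_t(a,b)=R(a,b)$, except that the first step of a line of an edge $\ee:v\to w$ of the diagram gets the extra factor $p(\ee)g(v)/g(w)$. Other steps have weight $0$.

Let $\ell$ be a line ending in $\Gamma_v$, and $\ell'$ a line of an edge $\ee$ leaving $v$. By (B), the legal paths which start at the end of $\ell$, cross $\Gamma_v$ and follow $\ell'$ have total weight
\begin{equation}\label{eq:M}
M(\ell,\ell')=e^{\pm2^{-v}}\,p(\ee)/|I_\ee| .
\end{equation}
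Let $H_k(\ell)$ be the total weight of the legal paths from the end of $\ell$ until arrival at level $k$ of the diagram. By \eqref{eq:M}, $H_k(\ell)=e^{\pm2^{1-v}}$. A pointwise limit along a subsequence satisfies
\[
H(\ell)=\sum_{\ell'}M(\ell,\ell')H(\ell'),\qquad H(\ell)=e^{\pm2^{1-v}}.
\]

For a point $(t,a)$, consider the legal paths from $(t,a)$ which stop when they first make the last step of some line $\ell'$. Let $H(t,a)$ be the sum of their weights, each multiplied by $H(\ell')$. At the endpoint of a line $\ell$ this equals $H(\ell)$. Therefore $H(t,a)=\sum_bQ_t(a,b)H(t+1,b)$ at every point. Call a point \emph{live} if $H(t,a)>0$, and put
\[
P^0_t(a,b)=\begin{cases}Q_t(a,b)H(t+1,b)/H(t,a)&\text{if $(t,a)$ is live},\\ R(a,b)&\text{otherwise.}\end{cases}
\]
Finally, for $t\ge0$ let
\[
P_t(a,b)=\frac{P^0_t(a,b)+2^{-t}R(a,b)\mathbf 1_{[P^0_t(a,b)=0]}}{n_t(a)},
\]
where $n_t(a)\in[1,1+2^{-t}]$ makes the rows sum to $1$. These matrices have the same support as $A$. They define a Markov measure $\mu$ based on $R$.

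\subsection{Statement of the theorem; nonsingularity and conservativity}

\begin{thm}\label{thm:main}
Let $\Sigma_A$ be a mixing TMS whose graph has arbitrarily long simple cycles, and let $R$ be any positive recurrent stochastic matrix with the same support as $A$. Let $T_0$ be an invertible ergodic nonsingular transformation of a nonatomic standard probability space. Then there is a Markov measure $\mu$ based on $R$ for which the shift on $(\Sigma_A,\mu)$ is a nonsingular, conservative, ergodic $K$-automorphism which is orbit equivalent to $T_0$.
\end{thm}

Types $\II_1$ and $\II_\infty$ are covered by Theorem \ref{thm:types}. So we may assume that $T_0$ is the Markov odometer fixed above, and we take the measure $\mu$ just constructed.

A sequence $x\in X$ which is legal from some time on alternates between lines and crossings, and all its points from that time on are live. For large $k$ it follows a line $\ell_k$ of an edge $\ee_k:v_{k-1}\to v_k$, where $v_k$ has level $k$. Let $\tau_k$ be the arrival time of $\ell_k$.

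\begin{lem}\label{lem:typical}
Almost every $x$ is eventually legal. For all large $k$ its crossing of $\Gamma_{v_k}$ is good, and the starting time of $\ell_{k+1}$ is at distance more than $N_{v_k}$ from the ends of $I_{\ee_{k+1}}$.

Moreover, condition $\mu$ on passing through the end of a given line, in $\Gamma_v$, and on being legal afterwards. Then the law of the subsequent edges is equivalent to the Markov measure of the diagram started at $v$.
\end{lem}

\begin{proof}
By the Borel--Cantelli lemma, a.e.\ $x$ makes only finitely many steps with $P_t^0=0$. By (G2), the point $(t,o)$ is live for infinitely many $t$. Since $R^n(a,o)\to\pi(o)$ for every $a$, L\'evy's zero-one law shows that an $R$-chain started at any point a.s.\ hits one of these. Away from live points our chain follows $R$. So it visits live points at arbitrarily late times, and hence it is eventually legal.

Started from the end of a line and restricted to legal paths, the $P$-chain has density between $e^{-2}$ and $1$ with respect to the $P^0$-chain. For the $P^0$-chain the successive lines form a Markov chain with transition probabilities
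\begin{equation}\label{eq:linechain}
M(\ell,\ell')H(\ell')/H(\ell)=e^{\pm5\cdot2^{-v}}p(\ee)/|I_\ee| .
\end{equation}
This gives the last assertion. Given the lines, the law of each crossing is proportional to its $R$-weight. By (A), (B) and \eqref{eq:linechain}, the probability of a bad crossing of $\Gamma_v$, or of a departure from it within $N_v$ of the ends of an interval $I_\ee$, is $O(2^{-v})$. Apply the Borel--Cantelli lemma again.
\end{proof}

For every eventually legal $x$ and all large $k$, the definition of $P_t$ gives
\begin{equation}\label{eq:Z}
\frac{Z_{\tau_k}(x)\,g(v_k)}{Z_{\tau_{k-1}}(x)\,g(v_{k-1})}=p(\ee_k)\,\frac{H(\ell_k)}{H(\ell_{k-1})}\prod_{\tau_{k-1}\le t<\tau_k}\frac1{n_t(x_t)} .
\end{equation}
Let $\alpha\in\Omega$ satisfy $\alpha_k=\ee_k$ for all large $k$. By \eqref{eq:Z} the limit
\[
\psi(x,\alpha)=\lim_{k\to\infty}\Big(\log Z_{\tau_k}(x)+\log g(v_k)-\sum_{j\le k}\log p(\alpha_j)\Big)
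\]
exists and is finite. If $x$ is legal from $(0,o)$ and follows all of $\alpha$, then $|\psi(x,\alpha)|\le C_0$ for a constant $C_0$.

\begin{proof}[Proof of nonsingularity and conservativity]
Let $x$ be a typical point as in Lemma \ref{lem:typical}. Suppose that $T^nx$ is eventually legal, with the same edges as $x$ and with arrival times $\tau_k-n$. Evaluating the limit in Lemma \ref{lem:RN} along $t=\tau_k-n$ gives
\begin{equation}\label{eq:psi}
\log L_n(x)=\psi(T^nx,\alpha)-\psi(x,\alpha).
\end{equation}
By (G1) and Lemma \ref{lem:typical} this applies to $n=\pm1$. Hence $T$ is nonsingular.

Now let $k$ be large. Apply (G2) to the crossing of $\Gamma_{v_k}$ and the path $\alpha_1\cdots\alpha_k$. We get $n_k\in[\tau_k,N_{v_k}]$. The line $\ell_{k+1}$ and all later lines, shifted by $n_k$, are lines of the same edges. All later crossings, shifted by $n_k$, are crossings by (G1). So $T^{n_k}x$ is legal from $(0,o)$ and follows all of $\alpha$. By \eqref{eq:psi},
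\[
(T^{n_k})'(x)\ge\exp\big(-C_0-\psi(x,\alpha)\big).
\]
Since $n_k\to\infty$, the series $\sum_n(T^n)'(x)$ diverges, and $T$ is conservative.
\end{proof}

\subsection{Identification of the associated flow}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Define
\[
\Phi(x,u)=\Phi_0\big(\alpha,\,u+\psi(x,\alpha)\big)\in\cY .
\]
By \eqref{eq:odometer} this does not depend on the initial edges of $\alpha$. The map $\Phi$ commutes with the flows, and it is $\tT$-invariant by \eqref{eq:psi}. The paths which are legal from $(0,o)$ have positive measure, so the last assertion of Lemma \ref{lem:typical} shows that $\Phi$ sends the measure class of $X\times\RR$ to that of $\cY$.

We claim that every test function $F$ is a function of $\Phi$. For a vertex $v$ put
\[
f_v(r)=\sum_{\ee:v\to w}\ \sum_{\tau'\in I_\ee}\frac{p(\ee)}{|I_\ee|}\;h_{\tau'+|\gamma_\ee|}\big(b_w,\ r+\log p(\ee)-\log g(w)\big).
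\]
Start the chain at an arrival point $(\tau,b_v)$. Stop the martingale \eqref{eq:mart} when the next line is completed, or when a step with $P^0_t=0$ occurs. The latter has probability at most $2^{1-\tau}$. By \eqref{eq:linechain}, \eqref{eq:Z} and the Lipschitz property,
\[
h_\tau(b_v,\,r-\log g(v))=f_v(r)+O(2^{-v}+2^{-\tau})
\]
uniformly in $r$. The function $f_v$ is $1$-Lipschitz and does not depend on $\tau$. Therefore
\[
F(x,u)=\lim_kh_{\tau_k}(b_{v_k},U_{\tau_k})=\lim_kf_{v_k}\Big(u+\psi(x,\alpha)+\sum_{j\le k}\log p(\alpha_j)\Big).
\]
As a function of $(\alpha,u+\psi(x,\alpha))$, the last expression is measurable for \eqref{eq:odometer}. This proves the claim.

Together with Lemma \ref{lem:tail}, we have
\[
\sigma(\Phi)\subset\{\tT\text{-invariant sets}\}\subset\cT\subset\sigma(\Phi),
\]
so the three $\sigma$-algebras coincide. A tail function of $(x_j)_{j\ge0}$, or a $T$-invariant function, thus gives a flow invariant function on $\cY$, and is constant. Hence $T$ is an ergodic $K$-automorphism with associated flow $\cY$. By Krieger's theorem it is orbit equivalent to $T_0$.
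\end{proof}

\section{An obstruction}\label{sec:no}

In view of Theorem \ref{thm:types} one might expect Theorem \ref{thm:main} to hold for every infinite alphabet. It fails when the graph forces two independent copies of the chain to meet.

\begin{thm}\label{thm:no}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] there is a finite set $K\subset S$ such that the paths avoiding $K$ have bounded length;
\item[(ii)] $S=\NN$ and $A(a,b)=0$ whenever $|a-b|>1$.
\end{itemize}
Then there is an ergodic transformation of type $\III_0$ which is not orbit equivalent to the shift for any $R$ and any Markov measure based on $R$.
\end{thm}

\begin{proof}
Let $V$ be the shift of the two-sided simple random walk on $\ZZ^2$, with its infinite invariant measure. It is conservative, ergodic and isomorphic to $V^{-1}$. The squares of the return probabilities are summable, so $V\times V^{-1}$ is totally dissipative. The suspension flow $(\Theta_c)$ of $V$ with roof $1$, on a space $\cY$, is ergodic and all its orbits are null. So it is the associated flow of a transformation of type $\III_0$.

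The time one map of $\Theta_c\times\Theta_{-c}$ has a fundamental domain, and this flow induces an action of the compact group $\RR/\ZZ$ on the orbits of that map. Hence countably many bounded invariant functions separate the orbits of $\Theta_c\times\Theta_{-c}$, outside a null set.

Suppose that $\mu$ is based on $R$ and that the shift is nonsingular and ergodic, with associated flow given by $\Phi:X\times\RR\to\cY$. Then the shift is conservative, and a.e.\ $x$ contains every finite path infinitely often in positive time. Let $\mathcal M$ be the set of pairs $(x,y)$ with $x_t=y_t$ for infinitely many $t>0$.

For a.e.\ $(x,y)$ there is $n\in\ZZ$ with $(T^nx,y)\in\mathcal M$. In case (i) this holds because $x$ visits $K$ with bounded gaps, while $y$ runs infinitely often through a fixed path containing all of $K$. In case (ii) both sequences visit the least state infinitely often. So they either meet infinitely often, or exchange neighbouring states infinitely often, and then $n=1$ works. By nonsingularity, $(\mu\times\mu)(\mathcal M)>0$.

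Let $\tau$ be the first time $t\ge k$ with $x_t=y_t$, and let $\iota_k(x,y)=(x',y')$ be obtained by exchanging the coordinates of $x$ and $y$ up to time $\tau$. If there is no such time, leave the pair fixed. By the Markov property $\iota_k$ preserves $\mu\times\mu$. By Lemma \ref{lem:tail},
\[
\Phi(x',u)=\Theta_c\Phi(x,u),\qquad\Phi(y',u')=\Theta_{-c}\Phi(y,u'),\qquad c=\log\frac{Z_\tau(y)}{Z_\tau(x)} .
\]
Let $f$ be a bounded invariant function of $\Theta_c\times\Theta_{-c}$. Then $f(\Phi(x,u),\Phi(y,u'))$ is invariant under every $\iota_k$, and it depends on $u,u'$ only through $u+u'$. On $\mathcal M$ the pair $\iota_k(x,y)$ agrees with $(y,x)$ up to time $k$. Approximating in $L^1(\mu\times\mu)$ by functions of the coordinates up to $k$, we obtain
\[
f\big(\Phi(x,u),\Phi(y,u')\big)=f\big(\Phi(y,u'),\Phi(x,u)\big)\quad\text{a.e.\ on }\mathcal M\times\RR^2 .
\]
Apply this to the separating family. On a set of positive measure, $\Phi(y,u')$ lies on the $\Theta$-orbit of $\Phi(x,u)$. This is impossible, since these orbits are null.
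\end{proof}

\begin{cor}\label{cor:iff}
Suppose that a finite set $K$ of states meets every cycle, and fix $R$. The Markov measures based on $R$ realize all orbit equivalence classes of ergodic transformations of nonatomic spaces if and only if the graph has arbitrarily long simple cycles.
\end{cor}

\begin{proof}
One direction is Theorem \ref{thm:main}. Suppose that all simple cycles have length at most $c$. A closed path with $k$ visits to $K$ splits into at most $k$ simple cycles, so its length is at most $ck$. Extend a path avoiding $K$ in both directions until it reaches $K$, and close it up by a shortest path. Since $K$ is finite, the result has a bounded number of visits to $K$. So condition (i) of Theorem \ref{thm:no} holds.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} applies to finite alphabets if the chain is asked to forget its past only when it visits one particular state.

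\begin{cor}\label{cor:finite}
Let $S$ be finite, let $R$ be given, and let $o$ be a state which is avoided by some cycle. Every $T_0$ as in Theorem \ref{thm:main} is orbit equivalent to the shift on $(\Sigma_A,\mu)$ for a fully supported measure $\mu$ with the following properties: $\mu=m$ on $\cF_0$; the shift is a conservative $K$-automorphism; and the law of $x_{t+1}$ given $\cF_t$ depends only on $t$ and on the word read since the last visit to $o$.
\end{cor}

\begin{proof}
Take as new states the finite paths which start at $o$ and do not return to it. A step either appends an allowed symbol other than $o$, or returns to the one letter word $o$ if this is allowed. Give these steps the probabilities prescribed by $R$. The new TMS is mixing and the new matrix is positive recurrent. First return loops to $o$ become simple cycles, and their lengths are unbounded. Reading the last letter embeds the new TMS into $\Sigma_A$, commutes with the shifts, and sends the stationary measure to $m$. Now apply Theorem \ref{thm:main}.
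\end{proof}

Such a state $o$ always exists, since otherwise the graph would be a single cycle. The TMS of \cite{Ko1} has the edges $11$, $13$, $21$, $23$ and $32$. Take $o=2$, and let $R$ be the matrix which represents Lebesgue measure on the torus. Then the transition probabilities in Corollary \ref{cor:finite} depend only on the time, the current symbol and the length of the current run of the symbol $1$.

One question remains open. Among the infinite graphs whose simple cycles have bounded length, and in which no finite set meets all cycles, which ones carry Markov measures of every orbit equivalence class? For such a graph, can the answer depend on $R$?

\end{document}
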